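\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ddim}{ddim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RV}{\texttt{Relaxed-Voronoi}}
\newcommand{\SPR}{\textsf{SPR}}
\newcommand{\MOE}{\textsf{M$0$E}}

\title{Relaxed Voronoi without Recursion:\\ A Short Proof of Distortion 8 on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Filtser, Krauthgamer and Trabelsi [SOSA 2019] that the \RV{} algorithm removes the Steiner points of a tree in linear time and with distortion $8$, the optimal bound first obtained by Gupta [SODA 2001]. Earlier proofs decompose the tree recursively and bound distances by induction on the pieces. We prove one inequality for a single edge and sum it along a path.

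We also reprove the other two theorems of Filtser, Krauthgamer and Trabelsi, on Metric $0$-Extension with doubling terminals and on Connected Metric $0$-Extension, by an argument common to both. All three proofs are self-contained and apply to the original algorithm with its original parameters.
\end{abstract}

\section{Introduction}

Let $(X,d)$ be a metric space, possibly the shortest-path metric of a weighted graph, and let $K\subseteq X$ be a set of $k$ \emph{terminals}. A \emph{retraction} is a map $f:X\to K$ that fixes every terminal, and its fibers are called \emph{clusters}. We study two problems that ask for a retraction which does little harm to distances.

\subparagraph{Steiner Point Removal (\SPR)}
Here $d$ comes from a graph and the clusters must be connected. Contracting them gives a minor $M$ on $K$, in which an edge $\{t,t'\}$ receives weight $d(t,t')$. Thus $d_M\ge d$ on $K$, and the \emph{distortion} is the largest ratio $d_M(t,t')/d(t,t')$ over distinct terminals. Gupta~\cite{G01} obtained distortion $8$ for trees. Chan, Xia, Konjevod and Richa~\cite{CXKR06} noticed that his output is a minor, and proved that $8$ cannot be improved for minors.

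\subparagraph{Metric $0$-Extension (\MOE)}
Here $f$ is random, and its \emph{expected distortion} is the least $\alpha$ such that $\E[d(f(x),f(y))]\le\alpha\, d(x,y)$ for all $x,y\in X$. Lee and Naor~\cite{LN03} obtained $\alpha=O(\ddim)$, where $\ddim$ is the doubling dimension of $K$. In \emph{connected} \MOE{} the input is a graph and the clusters must be connected. For this version Englert et al.~\cite{EGK14} obtained $\alpha=O(\log k)$.

\subsection{Algorithmic Framework}

Filtser, Krauthgamer and Trabelsi~\cite{FKT19} showed that one algorithm, \RV, attains all three bounds. Its metric version originates with Calinescu, Karloff and Rabani~\cite{CKR04}, and its graphic version with Filtser~\cite{Fil18}.

The algorithm takes an ordering $\pi=(t_1,\dots,t_k)$ of $K$ and magnitudes $R_1,\dots,R_k\ge1$. In round $j$ it builds the cluster $V_j=f^{-1}(t_j)$. Write $D(x)=\min_{t\in K}d(x,t)$. Call a point $x$ \emph{free} if it lies in no cluster built so far, and \emph{eligible} for $t_j$ if $d(x,t_j)\le R_j D(x)$.
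\begin{itemize}
\item In the \emph{metric version}, $V_j$ is the set of free points that are eligible for $t_j$.
\item In the \emph{graphic version}, $V_j$ is the connected component of $t_j$ in the subgraph induced by that set.
\end{itemize}
A terminal is eligible only for itself, so it stays free until its own round.

\subsection{Our Contribution}

The algorithm and the three theorems below are those of~\cite{FKT19}. Our contribution is a simpler analysis, chiefly of the theorem on trees.

\subparagraph{\SPR{} on Trees}
We know of two earlier proofs of the bound $8$. Gupta's proof follows his recursive construction (see~\cite{Mar} for an exposition of his theorem). The proof in~\cite{FKT19}, which is the closest to ours, has three stages. It shows that after the first round the algorithm behaves like independent executions on the remaining subtrees. One induction then bounds distances from the first terminal, and a second induction handles all other pairs.

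We need neither the recursive description nor the two inductions. Instead we use $\rho(x)=d(x,f(x))$ as a potential, as in amortized analysis, and show that every vertex $u$ with parent $v$ satisfies
\[
d(f(u),f(v))\le 2\bigl(d(u,v)+\rho(v)-\rho(u)\bigr).
\]
The distortion bound is a telescoping sum of these inequalities. The fact behind the inequality, that the top vertex of a cluster is assigned to a nearest terminal, is obtained in~\cite{FKT19} through the recursion. We read it off from a single round. The factors $2$ and $4$ that make up $8$ are the same as there, and a relative of the potential, the distance from the root to its nearest terminal, appears in Gupta's induction.

\subparagraph{\MOE{} on Doubling Metrics and Connected \MOE}
The proof for doubling metrics in~\cite{FKT19} conditions on a pair being separated and then estimates how far its points move. We condition in the other order. The event that a point is eligible for a distant terminal only rescales one magnitude, so the same bound on the separation probability still applies. This removes the separate treatment of distant pairs and leaves one sum to estimate. For connected \MOE, whose proof is only sketched in~\cite{FKT19}, the estimate takes one line.

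\subsection{Related Work}

For \SPR{} in general graphs, Filtser~\cite{Fil18} proved an $O(\log k)$ upper bound. Chandrasekaran, Chekuri, Chen and Zhu~\cite{CCCZ26}, improving on Chen and Tan~\cite{CT24}, proved an $\Omega(\sqrt{\log k})$ lower bound. Graphs that exclude a fixed minor admit constant distortion~\cite{CCL24}.

Bounding a separation probability by memorylessness, as in Lemma~\ref{lem:sep}, is a standard technique, used in this setting in~\cite{GT13,Fil18,FKT19}. The quantity estimated in Lemma~\ref{lem:sum} is essentially the one that defines the gentle partitions of unity of Lee and Naor~\cite{LN05}. The packing argument for Gonzalez's order is taken from~\cite{FKT19}.

\section{Preliminaries}

Graphs are finite and connected, with non-negative edge weights. We assume that $k\ge2$ and, as the definition of distortion requires, that distinct terminals are at positive distance. Throughout, $\rho(x)=d(x,f(x))$. In the graphic version, the definition of $V_j$ gives
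\begin{equation}\label{eq:reject}
d(u,t_j)>R_jD(u)\qquad\text{if $u$ has a neighbor in $V_j$ and is free after round $j$.}
\end{equation}
The calculation in the next lemma is from~\cite[Lemma 2]{Fil18}.

\begin{lemma}\label{lem:free}
After any number of rounds of the graphic version, a shortest path from a free vertex to a nearest terminal contains only free vertices. In particular, no vertex is free after round $k$.
\end{lemma}

\begin{proof}
Otherwise the path steps from a free vertex $u$ to a vertex $v$ of an existing cluster $V_j$. Then $D(u)=d(u,v)+D(v)$, so $d(u,t_j)\le d(u,v)+R_jD(v)\le R_jD(u)$, contradicting~\eqref{eq:reject}.
\end{proof}

\section{\SPR{} on Trees}

\begin{theorem}[{\cite[Theorem 3.1]{FKT19}}]\label{thm:tree}
Let $T$ be a weighted tree with terminals $K$, and let $r$ be any vertex. Let $\pi$ list $K$ by nondecreasing distance from $r$, with ties broken arbitrarily, and set every magnitude to $3$. Then graphic \RV{} returns a minor $M$ of distortion at most $8$, and $M$ can be computed in linear time.
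\end{theorem}

We prove the distortion bound now and the time bound in Section~\ref{sec:time}.

\subsection{Distortion Analysis}

Root $T$ at $r$. A connected set of vertices has a unique \emph{top}, a member with no parent in the set, and the whole set lies in the subtree of its top.

\begin{lemma}\label{lem:top}
If $u$ has parent $v$ and $f(u)\ne f(v)$, then $v$ is clustered in an earlier round than $u$, and $d(u,f(v))>3\rho(u)$.
\end{lemma}

\begin{proof}
Let $f(u)=t_j$. Just before round $j$, let $C$ be the component of $t_j$ in the forest of free vertices, and let $z$ be its top. By Lemma~\ref{lem:free}, $C$ contains a terminal $t$ nearest to $z$. Since $t$ is still free, $d(r,t_j)\le d(r,t)$, and subtracting $d(r,z)$ gives $d(z,t_j)\le d(z,t)$. So $t_j$ is a nearest terminal of $z$, and hence of every vertex on the path from $z$ to $t_j$. This path lies in $C$, so it joins $V_j$.

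Thus $z\in V_j\subseteq C$, and $z$ is the top of $V_j$, which is $u$. It follows that $\rho(u)=D(u)$ and that $v$ was clustered before round $j$. Now apply~\eqref{eq:reject} to the cluster of $v$.
\end{proof}

\begin{proof}[Proof of the distortion bound]
Every vertex $u$ with parent $v$ satisfies
\begin{equation}\label{eq:edge}
d_M(f(u),f(v))\;\le\;2\bigl(d(u,f(v))-\rho(u)\bigr)\;\le\;2\bigl(d(u,v)+\rho(v)-\rho(u)\bigr).
\end{equation}
The second inequality is the triangle inequality. The first reads $0\le0$ if $f(u)=f(v)$. Otherwise $\{f(u),f(v)\}$ is an edge of $M$ of weight at most $d(u,f(v))+\rho(u)$, and this is at most the middle expression because $d(u,f(v))>3\rho(u)$.

Let $t,t'$ be terminals with lowest common ancestor $z$, and sum~\eqref{eq:edge} along the path from $t$ up to $z$. Since $\rho(t)=0$ and $\rho(z)\le3D(z)\le3d(t,z)$, we get
\[
d_M(t,f(z))\le 2\bigl(d(t,z)+\rho(z)\bigr)\le 8\,d(t,z).
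\]
Adding the same bound for $t'$ gives $d_M(t,t')\le8\,d(t,t')$.
\end{proof}

\section{\MOE{} for Doubling Metrics}

The set $K$ has \emph{doubling dimension} $\ddim$ if each of its balls can be covered by $2^{\ddim}$ of its balls of half the radius. As $k\ge2$, we have $\ddim\ge1$. In \emph{Gonzalez's order}~\cite{Gon85}, $t_1$ is arbitrary and each later $t_j$ is a terminal farthest from $\{t_1,\dots,t_{j-1}\}$.

In this section and the next, $Z_1,\dots,Z_k$ are independent exponential variables of rate $\lambda\ge1$.\footnote{The preliminaries of~\cite{FKT19} parametrize the exponential distribution by its mean, but the calculations there use the rate, as we do.} For $s\ge b>0$, the event $be^{Z_j}\ge s$ has probability $(b/s)^\lambda$, and conditioned on it $be^{Z_j}$ is distributed as $se^{Z_j}$.

\begin{theorem}[{\cite[Theorem 4.1]{FKT19}}]\label{thm:doubling}
Let $K$ have doubling dimension $\ddim$, and let $\lambda=c\cdot\ddim$ for a constant $c\ge9$. With Gonzalez's order and $R_j=2e^{Z_j}$, metric \RV{} has expected distortion at most $1+20\lambda=O(\ddim)$.
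\end{theorem}

The next two lemmas hold for every ordering and for both versions of the algorithm. When $D(x)>0$, put $a_j(x)=d(x,t_j)/D(x)$, so that $x$ is eligible for $t_j$ exactly when $R_j\ge a_j(x)$.

\begin{lemma}\label{lem:sep}
Let $R_j=b_je^{Z_j}$ for arbitrary constants $b_j\ge1$. Let $x,y$ be points with $D(x)>0$, and in the graphic version assume that they are adjacent. Then $\Pr[f(x)\ne f(y)]\le2\lambda\, d(x,y)/D(x)$.
\end{lemma}

\begin{proof}
Put $\epsilon=d(x,y)/D(x)$. We may assume that $\epsilon<1/2$. Replacing $x$ by $y$ multiplies each of $d(x,t_j)$ and $D(x)$ by a factor in $[1-\epsilon,1+\epsilon]$. Hence $a_j(x)$ and $a_j(y)$ are within a factor $q=\frac{1+\epsilon}{1-\epsilon}$ of each other.

Condition on $j$ being the first round to take $x$ or $y$, and on $R_1,\dots,R_{j-1}$. Since $V_j$ grows with $R_j$, the condition on $R_j$ has the form $R_j\ge s$, where $s\ge b_j$ and $s\ge\min\{a_j(x),a_j(y)\}$. If $R_j\ge qs$, then both points are eligible, so both join $V_j$ (in the graphic version, because they are adjacent). This has conditional probability $q^{-\lambda}\ge(1-2\epsilon)^\lambda\ge1-2\lambda\epsilon$.
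\end{proof}

\begin{lemma}\label{lem:sum}
Let $R_j=be^{Z_j}$ with $b\in\{1,2\}$. For $D(x)>0$, let $J(x)$ be the set of indices $j$ with $a_j(x)>4$ and $\Pr[f(x)=t_j]>0$. If every such $x$ satisfies
\begin{equation}\label{eq:sum}
\sum_{j\in J(x)}a_j(x)\Pr[R_j\ge a_j(x)]\le1,
\end{equation}
then the expected distortion is at most $1+20\lambda$.
\end{lemma}

\begin{proof}
Fix $x,y$, and let $F$ be the event $f(x)\ne f(y)$. In the graphic version it suffices to treat adjacent $x,y$ and sum along a shortest path. Suppose that $D(x)>0$, and write $a_j=a_j(x)$. If $f(x)=t_j$, then $\rho(x)=a_jD(x)$ and $R_j\ge a_j$. Therefore
\[
\E[\rho(x)\mathbf 1_F]\le D(x)\Bigl(4\Pr[F]+\sum_{j\in J(x)}a_j\Pr[R_j\ge a_j]\,\Pr[F\mid R_j\ge a_j]\Bigr).
\]
Conditioning on $R_j\ge a_j$ just replaces $be^{Z_j}$ by $a_je^{Z_j}$. So Lemma~\ref{lem:sep} bounds the conditional probabilities of $F$ as well as $\Pr[F]$, and~\eqref{eq:sum} gives $\E[\rho(x)\mathbf 1_F]\le10\lambda\,d(x,y)$. This also holds if $D(x)=0$, since then $\rho(x)=0$. The same bound holds for $y$. To finish, take expectations in
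\[
d(f(x),f(y))\le d(x,y)+\bigl(\rho(x)+\rho(y)\bigr)\mathbf 1_F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
We check~\eqref{eq:sum}. Let $t$ be a terminal nearest to $x$, and let $m$ be the first index with $d(t,t_m)\le D(x)$. Then $a_m(x)\le2\le R_m$, so $x$ is clustered by round $m$ and $J(x)\subseteq\{1,\dots,m\}$. The terminals $t_1,\dots,t_m$ are pairwise more than $D(x)$ apart, because for $1<j\le m$,
\[
d(t_j,\{t_1,\dots,t_{j-1}\})\ge d(t,\{t_1,\dots,t_{j-1}\})>D(x).
\]
Those with $2^i<a_j(x)\le2^{i+1}$ lie within $2^{i+2}D(x)$ of $t$. They are therefore covered by $2^{(i+3)\ddim}$ balls of radius $D(x)/2$, each containing at most one of them. Since $\lambda\ge9\ddim$ and $\ddim\ge1$, the sum in~\eqref{eq:sum} is at most
\[
\sum_{i\ge2}2^{(i+3)\ddim}\cdot2^{i+1}\cdot2^{-(i-1)\lambda}\le\sum_{i\ge2}2^{-(i-1)}=1.\qedhere
\]
\end{proof}

\section{Connected \MOE}

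\begin{theorem}[{\cite[Theorem 5.1]{FKT19}}]
Consider a weighted graph with $k$ terminals, and let $\lambda=c\ln k$ for a constant $c\ge3$. With any ordering and $R_j=e^{Z_j}$, graphic \RV{} has expected distortion at most $1+20\lambda=O(\log k)$.
\end{theorem}

\begin{proof}
The sum in~\eqref{eq:sum} is at most $k\cdot4^{1-\lambda}\le4k^{-2}\le1$, so Lemma~\ref{lem:sum} applies.
\end{proof}

\section{Linear-Time Implementation}\label{sec:time}

We complete the proof of Theorem~\ref{thm:tree} by computing $f$ and $\rho$ in two passes over the tree. Let $g(u)$ be the first terminal, according to $\pi$, in the subtree of $u$, and let $h(u)=d(u,g(u))$. If this subtree has no terminal, set $g(u)=\bot$ and $h(u)=\infty$. An upward pass computes $g$ and $h$, since the only candidates for $g(u)$ are $u$ itself and the values of $g$ at its children. This pass only compares pairs of terminals. So if $\pi$ is not supplied, we can compare by distance from $r$ and then by vertex label, without sorting.

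The downward pass starts from $(f(r),\rho(r))=(g(r),h(r))$. This is correct because $g(r)=t_1$ is nearest to $r$, so the path between them joins $V_1$. For a vertex $u$ with parent $v$, put $\delta=d(u,v)+\rho(v)$. We claim that
\[
(f(u),\rho(u))=
\begin{cases}
(g(u),h(u))&\text{if $f(v)=g(u)$ or $\delta>3h(u)$,}\\
(f(v),\delta)&\text{otherwise.}
\end{cases}
\]

Suppose first that $f(u)$ is in the subtree of $u$. By Lemma~\ref{lem:top}, no vertex of this subtree is clustered in an earlier round than $u$, so $f(u)=g(u)$ and $\rho(u)=h(u)$. Either $f(v)=g(u)$, or the same lemma gives $\delta\ge d(u,f(v))>3h(u)$. Thus the first line applies and is correct.

Suppose next that $f(u)$ is outside the subtree of $u$. The path from $u$ to $f(u)$ passes through $v$ and stays in one cluster. Hence $f(v)=f(u)\ne g(u)$ and $\delta=\rho(u)\le3D(u)\le3h(u)$. Thus the second line applies and is correct.

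Finally, each tree edge $\{u,v\}$ with $f(u)\ne f(v)$ yields the edge $\{f(u),f(v)\}$ of $M$, of weight $\rho(u)+d(u,v)+\rho(v)$. Every step uses a constant number of arithmetic operations and comparisons per edge, so the total time is linear. \qed

\end{document}
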